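# Ulam's root problem for general product norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ulam asked whether metric spaces with isometric squares are isometric. Recent work answers this for $\ell_p$-products. We treat general product norms. For real Banach spaces, the maximum norm is the only normalized absolute norm on the plane for which the answer is negative. We also settle the root problem for every space with a 1-symmetric basis, finite or infinite. For compact metric spaces, we prove uniqueness of roots, cancellation and a de Rham type refinement theorem for every strictly increasing normalized product norm.

## 1. Introduction

Banach spaces are real and metric spaces are nonempty. The symbol $\cong$ means "isometric". For Banach spaces this is the same as "linearly isometric", by the Mazur–Ulam theorem.

Ulam asked whether $X\times X\cong Y\times Y$ implies $X\cong Y$; see [SB, Problem 77(b)] and [Ul]. The question depends on the norm used to combine the coordinate distances. For the Euclidean norm, Fournier [Fo] gave an incomplete counterexample. The best previous results are the following.

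* Lytchak [Ly] proved that, for Euclidean products, $n$-th roots of proper spaces and of pointed complete spaces are unique. He gave an unpointed complete counterexample. He also showed that any two Euclidean product decompositions of a bounded space have a common refinement.
* Dong [Do] proved that $E\oplus_pE\cong F\oplus_pF$ implies $E\cong F$ for Banach spaces when $1\le p<\infty$, and that this fails for $p=\infty$.
* The preprint [CR] proves cancellation and uniqueness of finite roots for $\ell_p$-products of compact metric spaces.

The $\ell_p$-norms are the only ones that give an associative product [Bo], and the proofs in [Do, Ly] rest on the additivity of $d^p$. Neither property is available for a general norm.

### Banach spaces

A *sequence space* is a Banach space $\Lambda$ together with a normalized 1-unconditional basis $(e_i)_{i\in I}$, where $I$ is finite or countable and $|I|\ge2$. It is *symmetric* if all permutations of the basis are isometries. The classical spaces carry their standard bases, so $\ell_1^2\neq\ell_\infty^2$ as sequence spaces.

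For Banach spaces $E_i$, let $\Lambda(E_i)$ be the space of families $x_i\in E_i$ for which $\sum\|x_i\|e_i$ converges, with norm $\|\sum\|x_i\|e_i\|$. We write $\Lambda(E)$ when all $E_i=E$.

**Theorem A.** *Let $\Lambda$ be a sequence space that is symmetric or two-dimensional. The implication*
$$\Lambda(E)\cong\Lambda(F)\ \Longrightarrow\ E\cong F$$
*holds for all Banach spaces $E,F$ if and only if $\Lambda$ is not $\ell_\infty^n$, $c_0$, or an infinite-dimensional $\ell_p$.*

In particular, for squares the maximum norm is the only exception.

Away from the $\ell_p$-norms, we determine all the isometries. Call a bounded projection $P$ on a Banach space $Z$ *radial* if
$$\|a+b\|=\|a'+b\|\qquad\text{whenever } a,a'\in PZ,\ \|a\|=\|a'\|,\ b\in\ker P.$$
The projection of $\Lambda(E_i)$ onto a summand is radial. A set $J\subset I$ is a *module* if the coordinate projection of $\Lambda$ onto $J$ is radial. Call $\Lambda$ *prime* if its only nonempty modules are the singletons and $I$, and $\Lambda\ne\ell_p^2$ for $1\le p\le\infty$. Every symmetric or two-dimensional sequence space whose norm is not an $\ell_p$-norm is prime (Lemma 3.1).

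**Theorem B.** *Let $\Lambda,\Lambda'$ be prime, and let $E_i,F_j$ be arbitrary Banach spaces of dimension at least two. For every surjective linear isometry $T:\Lambda(E_i)\to\Lambda'(F_j)$ there is a bijection $\sigma$ of the index sets with $TE_i=F_{\sigma(i)}$.*

For complex spaces, results of this kind follow from the theory of Hermitian operators [FJ]. For real spaces, there are results for Hilbertian summands [Ro] and for certain sequence spaces as summands [LR]. Li and Randrianantoanina [LR] showed, using finite reflection groups, that the complex theory does not carry over in general. Theorem B needs no assumption on the summands beyond their dimension.

The main tool is the following extension to radial projections of Dong's result on commutators of $L^2$-projections.

**Theorem C.** *Let $P,Q$ be radial projections of rank at least two on a Banach space $Z$. Put $K=PQ-QP$. Then $H=\overline{KZ}$ is a Hilbert space, $Z=H\oplus\ker K$, and the corresponding projection onto $H$ is radial.*

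The plane normed by a regular octagon shows that a rank condition is needed. Projections for which both $P$ and $I-P$ are radial are the absolute projections, studied since [Ev]. Theorem C assumes nothing about $I-P$, which is what allows more than two summands.

### Compact metric spaces

A *strict product rule* is a subadditive function $N:[0,\infty)^n\to[0,\infty)$ that is strictly increasing in each variable and satisfies $N(te_i)=t$. Such a function is 1-Lipschitz in each variable. Examples are the $\ell_1$-norm and all strictly convex normalized absolute norms. Symmetry and homogeneity are not required.

Write $N(X_1,\dots,X_n)$ for $\prod X_i$ with the metric $N(d_1,\dots,d_n)$.

**Theorem D.** *Let $N$ be a strict product rule in $n+m$ variables, with $n\ge1$ and $m\ge0$. If $X,Y,W_1,\dots,W_m$ are compact metric spaces and*
$$N(X,\dots,X,W_1,\dots,W_m)\cong N(Y,\dots,Y,W_1,\dots,W_m),$$
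*then $X\cong Y$.*

The case $m=0$ is uniqueness of roots, and the case $n=1$ is cancellation. The proof rests on a refinement theorem in which the two rules may differ.

**Theorem E.** *Suppose a compact metric space is written as*
$$Z=N(A_1,\dots,A_n)=M(C_1,\dots,C_m)$$
*with strict product rules $N,M$. Then there are compact spaces $Z_{ij}$ and identifications*
$$A_i=M(Z_{i1},\dots,Z_{im}),\qquad C_j=N(Z_{1j},\dots,Z_{nj})$$
*that induce the same bijection $Z\to\prod_{i,j}Z_{ij}$.*

Theorem E fails without compactness, for the Euclidean plane. It fails without strictness, for $\{0,1\}^2$ with the maximum metric. In its proof, the Borsuk–Ulam theorem replaces the linearization used in [Ly].

We do not settle the root problem for compact spaces with general non-strict rules, or for noncompact proper spaces with general rules.

## 2. Radial projections

Write $P'=I-P$. If $P$ is radial, then $2P-I$ is an isometry, so $P$ and $P'$ are contractions. Radiality is preserved by restriction to invariant subspaces and by conjugation with isometries.

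A functional $z^*$ is *aligned* with $z$ if $z^*(z)=\|z^*\|\|z\|$. It is *norming* if, in addition, $\|z^*\|=1$.

### Three lemmas

The first lemma plays the role of the identities for the duality map in [Do, Section 4].

**Lemma 2.1.** *Let $P,Q$ be radial, let $V=2Q-I$, and let $z^*$ be aligned with $z$. Put*
$$x=Pz,\qquad y=PVz,\qquad x^*=z^*|_{PZ},\qquad y^*=(z^*\circ V)|_{PZ}.$$
*Then, in $PZ$, the functionals $x^*$, $y^*$, $x^*+y^*$ are aligned with $x$, $y$, $x+y$ respectively.*

*Proof.* If $a\in PZ$ and $\|a\|=\|Pz\|$, then $z^*(a+P'z)\le\|z^*\|\|z\|=z^*(z)$. So $z^*(a)\le z^*(Pz)$, which is the first assertion. The second follows by applying the first to $Vz$ and $z^*\circ V$.

The same argument shows that $z^*\circ Q$ is aligned with $Qz$. Apply the first assertion to this pair and use $2Q=I+V$. ∎

The next lemma is essentially Bohnenblust's theorem [Bo].

**Lemma 2.2.** *Let $u,v,w$ be a normalized basis of a normed space. If the coordinate projections onto $\operatorname{span}(u,v)$ and $\operatorname{span}(v,w)$ are radial, then $u,v,w$ is the standard basis of $\ell_p^3$ for some $1\le p\le\infty$.*

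*Proof.* The two associated reflections show that the basis is 1-unconditional. For $s,t\ge0$ put $s\star t=\|su+tw\|$. Radiality gives $\|su+tv\|=s\star t=\|sv+tw\|$, and then
$$\|ru+sv+tw\|=(r\star s)\star t=r\star(s\star t).$$
The $k$-fold products $a_k=1\star\dots\star1$ are nondecreasing and satisfy $a_{kl}=a_ka_l$. Hence $a_k=k^{1/p}$ for some $p\in[1,\infty]$.

If $p=\infty$, monotonicity gives $\star=\max$. Otherwise $k^{1/p}\star l^{1/p}=(k+l)^{1/p}$, and homogeneity and continuity finish the proof. ∎

**Lemma 2.3.** *Let $Z=H\oplus\mathbb Ra$, with $\dim H=2$ and $\|a\|=1$. Let $P,Q$ be radial projections that fix $a$ and preserve $H$. Suppose that, for some inner product on $H$, they restrict to the orthogonal projections onto two lines that are neither equal nor orthogonal. Then the norm of $H$ is Euclidean.*

*Proof.* Take $e\in PH$ with $\|e\|=1$, and put $\varphi(s)=\|se+a\|$. The isometry $(2P-I)(2Q-I)$ fixes $a$ and rotates $H$ nontrivially. Averaging its powers shows that the convex function $\varphi$ attains its minimum at $0$.

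Let $V=2Q-I$. The vectors $e,Ve$ are independent, so $h\mapsto(Ph,PVh)$ maps $H$ onto $(\mathbb Re)^2$. Apply Lemma 2.1 to $z=h+a$ and a norming functional of $z$. Since $Va=a$ and $e,Ve,a$ span $Z$, we obtain:

> $(*)$ For all $s,t\in\mathbb R$ there are functionals $x^*,y^*$ on $PZ$, not both zero, aligned with $se+a$ and $te+a$, such that $x^*(a)=y^*(a)$ and $x^*+y^*$ is aligned with $\frac{s+t}2e+a$.

We claim that every norming functional of every $te+a$ is positive at $a$. Otherwise, take a value $t_0$ of least modulus for which this fails. It exists by compactness, and $t_0\ne0$. By monotonicity of the subdifferential of the norm, all functionals aligned with $t_0e+\frac23a$ are nonpositive at $a$.

Use $(*)$ with $s=0$ and $t=\frac32t_0$. Then $\|x^*\|=x^*(a)=y^*(a)\le0$. So $x^*=0$, and the nonzero functional $y^*$ vanishes at $a$ and is aligned with $\frac34t_0e+a$. This contradicts the choice of $t_0$ and proves the claim.

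Let $\varphi'$ denote the right derivative, and put
$$m(s)=\frac{\varphi'(s)}{\varphi(s)-s\varphi'(s)}.$$
The numerator and denominator are the values at $e$ and $a$ of a norming functional of $se+a$ on $PZ$. This functional is unique for all but countably many $s$. Thus $(*)$ gives
$$m(s)+m(t)=2m\left(\tfrac{s+t}2\right)$$
whenever the three arguments avoid a countable set. By right continuity, the equation holds everywhere and $m$ is affine.

Since $\varphi$ is minimal at $0$, we have $m(s)=\kappa s$ with $\kappa\ge0$. Hence $\varphi'/\varphi=\kappa s/(1+\kappa s^2)$ and $\varphi(s)^2=1+\kappa s^2$. As $\|e\|=1$, we get $\kappa=1$.

Radiality now gives
$$\|h+sa\|=\Big\|P'h+\sqrt{s^2+\|Ph\|^2}\;a\Big\|\qquad(h\in H,\ s\in\mathbb R),$$
and the same holds for $Q$. Put $h_0=h$, $h_1=P'h_0$, $h_2=Q'h_1$, and so on. Then $h_k\to0$, so iteration gives
$$\|h\|^2=\sum_k\|h_k-h_{k+1}\|^2.$$
Each $h_k-h_{k+1}$ is a linear function of $h$ with values in a line. Hence $\|h\|^2$ is a quadratic form. ∎

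### Proof of Theorem C

Assume $K\ne0$. Put
$$U=2P-I,\qquad V=2Q-I,\qquad W=(UV)^2,\qquad Z_1=\ker K.$$
Since $PK=KP'$ and $QK=KQ'$, both $H$ and $Z_1$ are invariant under $P$ and $Q$. Also
$$4K=(W-I)VU=VU(W-I).$$
The Cesàro means $M_k$ of the isometry $W$ therefore tend strongly to $0$ on $H$ and equal the identity on $Z_1$. Moreover, $I-M_k$ is a polynomial in $W$ divisible by $W-I$. It follows that
$$K|_H\text{ is injective and has dense range in }H.\tag{1}$$
For $z\in Z$, the sequence $z-M_kz$ is bounded in $H$. So the mean ergodic theorem gives
$$Z=H\oplus Z_1\quad\text{if }H\text{ is reflexive.}\tag{2}$$

Put $R=PH$ and $S=QH$. By (1), $R+S$ is dense in $H$. The injective map $K|_H$ sends each of $PH,P'H$ into the other, and likewise for $QH,Q'H$. Hence $\dim R=\dim S=r$ and $\dim H=2r$ for some $r\in\{1,2,\dots,\infty\}$. By (1) again, $P$ is injective on $S$ and on $Q'H$.

Steps 1–3 take place inside $H$.

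**Step 1. If $r\ge3$, then $R$ and $S$ are Hilbert spaces.**

For $x\in R$ and $b\in P'H$, we have $PV(x+b)=PVx+2Kb$. By (1), the pairs $(Pz,PVz)$ with $z\in H$ are therefore dense in $R\times R$.

The space $R+VR$ contains $R+KR$, so it is dense in $H$. Thus the functionals $x^*,y^*$ in Lemma 2.1 are not both zero when $z^*\in H^*$ is nonzero.

Consequently, for a dense set of pairs $x,y\in R$, the vectors $x,y,x+y$ admit linearly dependent norming functionals. Normalizing the coefficients of the dependence and using weak\* compactness extends this to all pairs with $x,y,x+y\ne0$.

Let $G\subset R$ be three-dimensional. For almost every plane $\Pi\subset G$, almost every point of $\Pi$ has a unique norming functional on $G$. Call such points smooth, and fix such a plane.

Three pairwise independent vectors of $\Pi$ can be rescaled to have the form $x,y,x+y$. So the norming functionals of any three smooth points of $\Pi$ are dependent. All these functionals therefore vanish on a common line $\ell\subset G$. This gives $\|u+v\|\ge\|u\|$ for $v\in\ell$ and smooth $u\in\Pi$, and then for all $u\in\Pi$.

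Thus $\Pi$ is the range of a contractive projection on $G$. By compactness, so is every plane in $G$. Kakutani's theorem [Ka] says that a three-dimensional space with this property is Euclidean. Hence $R$ is a Hilbert space. By symmetry, so is $S$.

**Step 2. If $r=2$, then $R$ and $S$ are Euclidean.**

We use a moment argument in the spirit of the Darmois–Skitovich theorem. Let $\zeta$ be uniformly distributed in the unit ball of $H$. Give $H$ the inner product for which $\mathbb E\langle\zeta,z\rangle^2=|z|^2$. It is invariant under linear isometries, so $P,Q$ are orthogonal projections.

The sections of the unit ball parallel to $R$ are centred balls of $R$. Hence $P\zeta=\rho\,\omega$, where $\rho$ is a function of $P'\zeta$, and $\omega$ is uniform in the unit ball of $R$ and independent of $P'\zeta$.

Put $\mu_k(x)=\mathbb E\langle\omega,x\rangle^k$ for $x\in R$, and define $\nu_k$ on $S$ in the same way. Then
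$$\mathbb E\langle\zeta,z\rangle^k=\sum_{j=0}^k\binom kj\,\mu_j(Pz)\;\mathbb E\big[\rho^j\langle P'\zeta,P'z\rangle^{k-j}\big].\tag{3}$$

We show by induction that all $\mu_k$ and $\nu_k$ are rotation invariant. The odd ones vanish, and the case $k=2$ follows from (3). Let $k\ge4$ be even. By induction, (3) and its analogue for $Q$ give
$$\alpha(Pz)+\Phi(|Pz|^2,P'z)=\gamma(Qz)+\Psi(|Qz|^2,Q'z).\tag{4}$$
Here $\alpha,\gamma$ are positive multiples of $\mu_k,\nu_k$, and $\Phi,\Psi$ are polynomials.

Let $L$ be the generator of rotations of $R$, extended by zero on $P'H$. Put $q(x)=\langle\nabla\alpha(x),Lx\rangle$ for $x\in R$. Differentiate (4) in the direction $Lz$, writing $z=c+d$ with $c\in S$ and $d\in Q'H$. Since $\langle c,Lc\rangle=0$,
$$q(Pc+Pd)=\langle\nabla\gamma(c),Lz\rangle+2\,\partial_1\Psi\,\langle c,Ld\rangle+\langle\nabla_d\Psi,Lc\rangle+\langle\nabla_d\Psi,Ld\rangle .$$

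Compare the parts of degree two in $c$. The first term on the right has degree at least $k-1\ge3$ in $c$. The next two are odd in $c$. The last depends on $c$ only through $|c|^2$. Therefore
$$D^2q(Pd)[Pc,Pc]=|c|^2\,\eta(d)$$
for some polynomial $\eta$.

Now $P$ maps both $S$ and $Q'H$ bijectively onto $R$. Use coordinates on $R$ given by the image of an orthonormal basis of $S$. In these coordinates, $\partial_1\partial_2q=0$ and $\partial_1^2q=\partial_2^2q$ everywhere. As $q$ is homogeneous of degree $k>2$, this forces $q=0$. So $\mu_k$ is rotation invariant, and by symmetry so is $\nu_k$.

Moments determine compactly supported measures. Hence the unit balls of $R$ and $S$ are discs.

**Step 3. If $r\ge2$, then $H$ is a Hilbert space.**

Fix $0\ne s\in S$. Take any finite-dimensional subspaces $R_0\subset R$ and $S_0\subset S$ of dimension at least two, with $Ps\in R_0$ and $s\in S_0$. Put $G=R_0+S_0$.

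By radiality, the orthogonal reflection of $R$ along a line in $R_0$ extends to an isometry of $H$ that fixes $P'H$. The extension differs from the identity by an operator whose range is that line, so it preserves $G$. The same holds for lines in $S_0$. Let $\Gamma$ be the closed group of isometries of $G$ generated by all these reflections, and choose a $\Gamma$-invariant inner product on $G$.

Call a line a *root* if the orthogonal reflection along it lies in $\Gamma$. All lines in $R_0$ and $S_0$ are roots. These two subspaces are not orthogonal, since the reflection along $Ps$ moves $s$.

Let $G_0\supset R_0$ be a maximal subspace all of whose lines are roots. If $G_0\ne G$, choose $c\in S_0\setminus(G_0\cup G_0^\perp)$. Since $\dim G_0\ge2$, the angle between $v$ and $c$ is an irrational multiple of $\pi$ for a dense set of $v\in G_0$. For these $v$, every line in $\operatorname{span}(v,c)$ is a root. By closedness, every line in $G_0+\mathbb Rc$ is a root, a contradiction.

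So $\Gamma$ is the full orthogonal group, and $G$ is Euclidean. The spaces $G$ form a directed family with dense union, so $H$ is a Hilbert space.

**Step 4. If $r=1$, then $H$ is Euclidean.**

Choose an inner product on the plane $H$ that is invariant under $U$ and $V$. Then $P,Q$ restrict to orthogonal projections onto lines at an angle $\theta\in(0,\pi/2)$. By (2) and the rank assumption, there are unit vectors $a\in PZ_1$ and $c\in QZ_1$. The radial projection $\widehat P=VPV$ agrees with $P$ on $Z_1$.

If $PZ\cap QZ\ne0$, apply Lemma 2.3 to $P,Q$ and a unit vector of this intersection. If $\theta\ne\pi/4$, apply it to $P,\widehat P$ and $a$.

In the remaining case, $\theta=\pi/4$ and $Qa=Pc=0$. Take a unit vector $e\in R$ and put $f=Ve$, so that $Pf=\widehat Pe=0$. By Lemma 2.2, $(e,a,f)$ is the standard basis of some $\ell_p^3$.

Then $g=2^{-1/p}(e+f)$ is a unit vector in $S$, and $Ug=2^{-1/p}(e-f)$. By the symmetric argument, $(g,c,Ug)$ is the standard basis of some $\ell_q^3$. Hence
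$$2^{1/q}=\|g+Ug\|=2^{1-1/p}.$$
On the other hand, radiality of $Q$ and then of $P$ gives
$$2^{1/p}=\|g+a\|=\|c+a\|=\|c+e\|=2^{1/q}.$$
So $p=2$, and $H$ is Euclidean.

**Step 5. The projection onto $H$ is radial.**

We now know that $H$ is a Hilbert space and, by (2), that $Z=H\oplus Z_1$.

Suppose first that $PZ_1=QZ_1=0$. Then $r\ge2$, and the reflections of Step 3 extend to isometries of $Z$ that fix $Z_1$. The group they generate has dense orbits on the spheres of $G$. Radiality follows by continuity.

Otherwise, by symmetry, there is a unit vector $a_0\in PZ_1$. Again $\widehat P=VPV$ agrees with $P$ on $Z_1$. On $H$, both are orthogonal projections, and $P-\widehat P=2KV$ is injective. So their ranges in $H$ meet trivially, as do their kernels. By von Neumann's alternating projection theorem, $(\widehat PP)^k$ and $(\widehat P'P')^k$ tend strongly to $0$ on $H$.

Let $h\in H$ and $a\in PZ_1$. Replacing $Ph+a$ by a vector of $R$ with the same norm gives
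$$\|h+a\|^2=\|Ph+a\|^2+\|P'h\|^2.$$
So $\|h+a\|^2-\|h\|^2$ is unchanged when $h$ is replaced by $Ph$, and likewise by $\widehat Ph$. Iterating, we get $\|h+a\|^2=\|h\|^2+\|a\|^2$.

For $b\in P'Z_1$, radiality therefore gives
$$\|h+a+b\|=\Big\|P'h+\sqrt{\|Ph\|^2+\|a\|^2}\;a_0+b\Big\|,$$
and the same holds for $\widehat P$. Applying the two identities alternately and passing to the limit,
$$\|h+a+b\|=\Big\|\sqrt{\|h\|^2+\|a\|^2}\;a_0+b\Big\|.$$
This depends on $h$ only through $\|h\|$. ∎

## 3. Sums of Banach spaces

### Proof of Theorem B

Let $P_i$ be the coordinate projections of $Z=\Lambda(E_i)$. We claim that *every radial projection $Q$ of rank at least two, other than the identity, has its range in a single $E_i$.*

The claim implies the theorem. It gives $T^{-1}F_j\subset E_{\tau(j)}$ and $TE_i\subset F_{\sigma(i)}$ for suitable maps $\sigma,\tau$. These maps must be mutually inverse, and the inclusions must be equalities.

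For any choice of unit vectors $u_k\in E_k$, the map $\iota(\sum x_ke_k)=\sum x_ku_k$ embeds $\Lambda$ isometrically in $Z$. Choosing norming functionals $u_k^*$ gives a contractive left inverse
$$\pi z=\sum_k u_k^*(P_kz)\,e_k.$$

*First we show that $Q$ commutes with each $P_i$.* We use the standard method of skew-Hermitian operators; compare [Ro]. A bounded operator $L$ is *skew-Hermitian* if $z^*(Lz)=0$ for all aligned pairs. By the Lumer–Phillips theorem, this holds exactly when all $e^{tL}$, $t\in\mathbb R$, are isometries. These operators form a linear space that is stable under conjugation by isometries.

Suppose $P_iQ\ne QP_i$, and let $H$ be given by Theorem C. Choose unit vectors $u\in P_iH$ and $v\in P_i'H$. They are orthogonal. Since the projection onto $H$ is radial, the rotations of their span extend to isometries of $Z$. So there is a skew-Hermitian $L$ on $Z$ with $Lu=v$.

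Choose $j\ne i$ with $P_jv\ne0$. Take $u_i=u$, $u_j=P_jv/\|P_jv\|$, and the other $u_k$ arbitrarily. If $x^*$ is aligned with $x\in\Lambda$, then $x^*\circ\pi$ is aligned with $\iota x$. Hence $L_0=\pi L\iota$ is skew-Hermitian on $\Lambda$.

Let $D_k$ change the sign of the $k$-th coordinate. The operator
$$L_1=\tfrac14\big(L_0-D_iL_0D_i-D_jL_0D_j+D_iD_jL_0D_iD_j\big)$$
is also skew-Hermitian. It satisfies $L_1e_i=\alpha e_j$ and $L_1e_j=\beta e_i$, where $\alpha=\|P_jv\|>0$, and it vanishes on the other basis vectors.

Boundedness of $e^{tL_1}$ forces $\beta<0$. The orbit of $e_i$ is then an ellipse with axes along $e_i$ and $e_j$. It is the unit sphere of $\operatorname{span}(e_i,e_j)$, so this span is $\ell_2^2$. The group fixes the other basis vectors, so $\{i,j\}$ is a module. This contradicts primeness.

*Now let $J=\{k:QE_k\ne0\}$.* Choose $u_k\in QE_k$ for $k\in J$, and the other $u_k$ arbitrarily. Restricting $Q$ to $\iota\Lambda$ shows that $J$ is a module. If $J$ is a singleton, the claim holds.

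Otherwise $J=I$. As $Q$ is not the identity, some $Q'E_i$ contains a unit vector $w$. Using $w$ in place of $u_i$ shows that $I\setminus\{i\}$ is a module. So $I=\{i,j\}$. Lemma 2.2 now applies to $w,u_i,u_j$, with the projections $P_i$ and $Q$. It gives $\Lambda=\ell_p^2$, a contradiction. ∎

**Lemma 3.1.** *A symmetric or two-dimensional sequence space is prime unless it is $\ell_p^n$ $(1\le p\le\infty)$, $\ell_p$ or $c_0$.*

*Proof.* In dimension two this is the definition. Suppose $\Lambda$ is symmetric and has a proper module containing two indices $i,j$. By symmetry, for each $l\ne i,j$, some module contains $i,j$ but not $l$.

The intersection of two modules $J,J'$ is a module. Indeed, replace the part of a vector on $J\cap J'$ by another of the same norm. This preserves the norm of the part on $J$, because $J'$ is a module. It then preserves the whole norm, because $J$ is a module.

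Since finitely supported vectors are dense, it follows that $\{i,j\}$ is a module. By symmetry, every pair is a module. Lemma 2.2 shows that pairs of basis vectors span $\ell_p^2$. Merging coordinates two at a time gives the $\ell_p$-norm on all finitely supported vectors. ∎

### Proof of Theorem A

We may assume $E,F\ne0$.

*Prime $\Lambda$.* If both spaces have dimension at least two, apply Theorem B. It remains to exclude $\Lambda\cong\Lambda(F)$ with $\dim F\ge2$. For finite-dimensional $\Lambda$, count dimensions.

Otherwise $\Lambda$ is symmetric, and we identify it with $\Lambda(F)$. By Theorem B, every isometric reflection along a line permutes the copies of $F$. It differs from the identity by a rank-one operator, so it preserves each copy, and the line lies in one copy. There are such reflections along every $e_k$ and every $e_k-e_l$. Hence all $e_k$ lie in the same copy of $F$, which is absurd.

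*The case $\Lambda=\ell_p^n$ with $p<\infty$.* For $p=2$, apply Lytchak's theorem that pointed complete metric spaces have unique Euclidean $n$-th roots [Ly, Theorem C].

For $p\ne2$, we follow his use of cardinal algebras. Tarski [Ta, Chapter 2] proved that $na=nb$ implies $a=b$ in any system with a zero and commutative, associative countable sums that satisfies two conditions:

1. If $a+b=\sum c_k$, there are $a_k,b_k$ with $a=\sum a_k$, $b=\sum b_k$ and $c_k=a_k+b_k$.
2. If $a_k=b_k+a_{k+1}$ for all $k$, there is $c$ with $a_k=c+\sum_{l\ge k}b_l$ for all $k$.

Consider the isometry classes of Banach spaces of density at most a fixed infinite cardinal, under $\ell_p$-sums. Condition 1 holds because any two $L^p$-projections commute when $p\ne2$ [Be].

For condition 2, realize the classes as nested spaces $A_k=B_k\oplus_pA_{k+1}$. The projections $\Pi_k$ onto $A_k$ satisfy
$$\|\Pi_kx-\Pi_lx\|^p=\|\Pi_kx\|^p-\|\Pi_lx\|^p\qquad(l\ge k),$$
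so they converge strongly. Hence $A_k$ is the $\ell_p$-sum of $\bigcap_lA_l$ and the spaces $B_l$, $l\ge k$, as in [Do, Proposition 2.5]. Tarski's theorem applies.

*The exceptions.* For $\Lambda=\ell_p$ or $c_0$, we have $\Lambda(\mathbb R)\cong\Lambda(\Lambda)$.

For $\ell_\infty^n$, we use Ketonen's theorem [Ke]: every countable commutative semigroup embeds in the semigroup of isomorphism types of countable Boolean algebras under products. Apply it to $\mathbb Z/n\mathbb Z$ and pass to Stone spaces. This gives nonhomeomorphic compact spaces $K_0,K_1$ whose $n$-fold disjoint unions are homeomorphic. Then $\ell_\infty^n(C(K_0))\cong\ell_\infty^n(C(K_1))$, while $C(K_0)\not\cong C(K_1)$ by the Banach–Stone theorem. ∎

## 4. Common refinements of compact spaces

From now on, $Z$ is a compact metric space. A *splitting* is an identification $Z=N(A_1,\dots,A_n)$ with a strict product rule $N$. A *box* for this splitting is a product of subsets of the $A_i$.

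A set $J$ of coordinates defines an operation $z*w$, which takes the coordinates in $J$ from $w$ and the others from $z$. Given a family $\mathcal S$ of splittings, a *term* is a map $Z\times Z\to Z$ built from the two variables by finitely many such operations, each belonging to a splitting in $\mathcal S$. Terms are continuous.

**Lemma 4.1.** *Let $Z_0\subset Z$ be nonempty, closed, and a box for every splitting in $\mathcal S$. Suppose that for each $\varepsilon>0$ there are terms $t_0,\dots,t_l$ with $t_0(z,w)=z$, $t_l(z,w)=w$, and $d(t_{s-1},t_s)<\varepsilon$ on $Z_0\times Z_0$ for all $s$. Then $Z_0$ is a point.*

*Proof.* Consider the compact set
$$D=\{(z,z')\in Z_0^2:\ d(z,z')=\operatorname{diam}Z_0\},$$
with the maximum metric. If $Z_0$ is not a point, the swap $\tau(z,z')=(z',z)$ is an isometric involution of $D$ without fixed points.

Fix a splitting in $\mathcal S$. By strictness, a pair lies in $D$ exactly when it realizes the diameter in every coordinate of the box $Z_0$. So $D$ is closed under terms applied componentwise.

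Fix $(o,o')\in D$. The maps
$$h_s(z,z')=\big(t_s(o,z),\,t_s(o',z')\big)$$
are continuous self-maps of $D$. The first is constant, the last is the identity, and consecutive ones are less than $\varepsilon$ apart.

Embed $D$ isometrically in $C(D)$ by $x\mapsto d(x,\cdot)$. Then $\tau$ extends to the linear isometry $f\mapsto f\circ\tau$. Let $U_\varepsilon$ be the open $\varepsilon$-neighbourhood of $D$.

By Dugundji's theorem, extend the $h_s$ continuously to self-maps of $C(D)$, keeping $h_0$ constant and $h_l$ the identity. The segments $[h_{s-1}(x),h_s(x)]$ lie in $U_\varepsilon$ for $x\in D$. Hence they do so for all $x$ in some $U_\delta$. Thus the inclusion $U_\delta\to U_\varepsilon$ is null-homotopic.

Give spheres the antipodal involution. An equivariant map $S^j\to U_\delta$ extends to an equivariant map $S^{j+1}\to U_\varepsilon$: extend over one hemisphere by the null-homotopy, and over the other by symmetry. By induction from $j=0$, there are equivariant maps $S^j\to U_\varepsilon$ for all $j$ and all $\varepsilon$.

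On the other hand, by compactness there are $x_1,\dots,x_k\in D$ for which the map
$$f\mapsto\big(f(x_s)-f(\tau x_s)\big)_{s\le k}\in\mathbb R^k$$
has no zero on $D$. It then has no zero on some $U_\varepsilon$. Composing gives an odd continuous map $S^k\to\mathbb R^k\setminus\{0\}$. This contradicts the Borsuk–Ulam theorem. ∎

### Proof of Theorem E

Let $A_i(z)$ be the set of points that differ from $z$ at most in the $A_i$-coordinate. Let $p_i^z:Z\to A_i(z)$ be the coordinate projection. It is 1-Lipschitz, and by strictness
$$d(z,p_i^zw)<d(z,w)\quad\text{unless }w\in A_i(z).\tag{5}$$
Define $C_j(z)$ and $q_j^z$ in the same way, and put $Z_{ij}(z)=A_i(z)\cap C_j(z)$.

**Step 1. Projections onto the intersections.**

Fix $o,w\in Z$ and put $w_k=(p_i^oq_j^o)^kw$. The distances $d(o,w_k)$ are nonincreasing. So a cluster point $u$ satisfies $d(o,p_i^oq_j^ou)=d(o,u)$, and (5) gives $u\in Z_{ij}(o)$. Both projections fix $u$, so $d(w_k,u)$ is nonincreasing and $w_k\to u$.

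Setting $\pi_{ij}^ow=u$ defines a 1-Lipschitz retraction $\pi_{ij}^o:Z\to Z_{ij}(o)$.

Let $\mathcal N(w)$ be the nonempty set of points of $Z_{ij}(o)$ nearest to $w$. As $v$ varies in $A_i(o)$, the distance $d(w,v)$ is a strictly increasing function of the distance between the $A_i$-coordinates of $w$ and $v$. So $\mathcal N(w)$ depends only on the $A_i$-coordinate of $w$. Likewise, it depends only on the $C_j$-coordinate.

Hence $\mathcal N(w)=\mathcal N(w_k)$ for all $k$. In the limit, $\mathcal N(w)\subset\mathcal N(u)=\{u\}$. We conclude:
$$\pi_{ij}^ow\text{ is determined by the }A_i\text{-coordinate of }w,\text{ and also by its }C_j\text{-coordinate.}\tag{6}$$

By (6), $\pi_{ij}^op_i^z=\pi_{ij}^oq_j^z=\pi_{ij}^o$ for every $z$. By continuity, $\pi_{ij}^o\pi_{ij}^z=\pi_{ij}^o$. The same holds with $o$ and $z$ exchanged. Therefore
$$\pi_{ij}^o:Z_{ij}(z)\to Z_{ij}(o)\text{ is a surjective isometry, with inverse }\pi_{ij}^z.\tag{7}$$

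Now fix $o$. Put $Z_{ij}=Z_{ij}(o)$, $\pi_{ij}=\pi_{ij}^o$, and
$$\pi=(\pi_{ij}):Z\to\prod_{i,j}Z_{ij}.$$

**Step 2. The map $\pi$ is bijective.**

Moving $z$ within $Z_{ij}(z)$ changes $\pi_{ij}z$ arbitrarily, by (7). It changes no other entry, by (6). So $\pi$ is surjective.

Let $Z_0$ be a fibre of $\pi$. It is closed, and by (6) it is a box for both splittings. By (7), it contains no distinct points $z,w$ with $w\in Z_{ij}(z)$.

Given $z,w\in Z_0$, go from $z$ to $w$ by changing the $A$-coordinates one at a time. Then subdivide each of these $n$ steps by changing the $C$-coordinates one at a time. This gives a chain of $nm$ steps in $Z_0$ whose points are terms in $z,w$. Each step has length at most $d(z,w)$.

Suppose that some step has length $d(z,w)>0$. By (5), $w\in A_i(z)$ for some $i$, so the only nontrivial $A$-step is $(z,w)$ itself. By (5) again, $w\in C_j(z)$ for some $j$. This is impossible in $Z_0$.

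So all steps are strictly shorter than $d(z,w)$ when $z\ne w$. By compactness, for each $\varepsilon>0$ there is $\delta>0$ such that all steps have length at most $d(z,w)-\delta$ whenever $d(z,w)\ge\varepsilon$. Repeating the subdivision a fixed number of times makes every step shorter than $\varepsilon$, uniformly in $z,w$. By Lemma 4.1, $Z_0$ is a point.

**Step 3. The metrics.**

By (6), the bijection $\pi$ is a product of maps $A_i\to\prod_jZ_{ij}$, so each of these is a bijection. The same holds for the maps $C_j\to\prod_iZ_{ij}$. Thus the $A$-coordinates are the rows of $\pi$, and the $C$-coordinates are its columns.

Let $z,w$ differ only in row $i$. Then $q_j^zw\in Z_{ij}(z)$. By (7), the distance between the $C_j$-coordinates of $z$ and $w$ is
$$d(z,q_j^zw)=d(\pi_{ij}z,\pi_{ij}w).$$
Hence $A_i=M(Z_{i1},\dots,Z_{im})$. The formula for $C_j$ follows by symmetry. ∎

## 5. Roots and cancellation of compact spaces

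As in [Ly], common refinements lead to a canonical decomposition.

Discard one-point factors, and regard a splitting $\sigma$ as the finite set of its coordinate pseudometrics on $Z$. A *refinement* of $\sigma$ is obtained by splitting each factor. It is again a splitting, because a composition of strict product rules is a strict product rule. By Theorem E, the splittings form a directed set.

Each member of a refinement of $\sigma$ is dominated by exactly one member of $\sigma$. Indeed, a pseudometric dominated by two independent coordinate pseudometrics vanishes. So the splittings form an inverse system of finite sets.

For an element $\omega=(\omega_\sigma)$ of the inverse limit, put $d_\omega=\inf_\sigma\omega_\sigma$. This is a pseudometric bounded by $d$, and $\omega_\sigma\to d_\omega$ uniformly by Dini's theorem. If $d_\omega\ne0$, call the metric quotient $Z_\omega$ of $(Z,d_\omega)$ an *atom* of $Z$.

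An isometry between compact spaces induces a bijection between their atoms, and isometries of corresponding atoms.

**Proposition 5.1.**

1. *For each $\varepsilon>0$, only finitely many atoms have diameter at least $\varepsilon$.*
2. *The natural map $Z\to\prod_\omega Z_\omega$ is a homeomorphism.*
3. *If $d_\omega(z,w)=d_\omega(z',w')$ for all atoms, then $d(z,w)=d(z',w')$.*
4. *The family of atoms of $N(A_1,\dots,A_n)$ is the disjoint union of the families of atoms of the $A_i$.*

*Proof.* Finitely many distinct atoms are quotients of distinct factors of one splitting. So $Z$ maps onto every finite product of atoms. In particular, $k$ atoms of diameter at least $\varepsilon$ give $2^k$ points of $Z$ at mutual distances at least $\varepsilon$. This proves assertion 1. By compactness, the map in assertion 2 is surjective.

A fibre $Z_0$ of this map is closed and is a box for every splitting. Fix $\varepsilon>0$, and suppose that every splitting has a member for which $Z_0$ has diameter at least $\varepsilon$. These members form an inverse system of nonempty finite sets, which has a nonempty limit. By uniform convergence, $Z_0$ then has diameter at least $\varepsilon$ for some $d_\omega$. This is absurd.

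So, in some splitting, all coordinate diameters of $Z_0$ are less than $\varepsilon$. Changing these coordinates one at a time gives the terms required in Lemma 4.1. Hence $Z_0$ is a point, which proves assertion 2.

There are countably many atoms. To prove assertion 3, we may therefore use assertion 2 and continuity to change one atom at a time. So assume that $z,z'$ agree outside a single atom $\omega$, and that $w,w'$ do too.

Let $\sigma$ be any splitting. Replacing the $\omega_\sigma$-coordinate of $z$ by that of $z'$ gives a point with the same atom coordinates as $z'$. By assertion 2, that point is $z'$. Thus $z,z'$ differ only in the $\omega_\sigma$-coordinate, and the same holds for $w,w'$. Product rules are 1-Lipschitz in each variable, so
$$|d(z,w)-d(z',w')|\le|\omega_\sigma(z,w)-\omega_\sigma(z',w')|.$$
The right side tends to $0$ along the directed set of splittings.

Finally, the refinements of a given splitting are cofinal, and they are exactly the tuples of splittings of its factors. This proves assertion 4. ∎

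### Proof of Theorem D

Denote the two products by $Z$ and $Z'$.

*Finite spaces.* We use a variant of Lovász's counting argument [Lo]. Fix a nonempty finite set $F$. For a pseudometric $a$ on $F$, let $c_X(a)$ be the number of maps $F\to X$ that pull back the metric of $X$ to $a$. This function has finite support, and $c_X(0)=|X|$. We have
$$c_Z(a)=\sum_{N(a_1,\dots,a_{n+m})=a}\ \prod_{i=1}^nc_X(a_i)\prod_{l=1}^mc_{W_l}(a_{n+l}),$$
and similarly for $Z'$. In each summand, all $a_i\le a$ pointwise.

If $c_X\ne c_Y$, choose a pointwise minimal $a$ at which they differ, say with $c_X(a)>c_Y(a)$. Each summand for $Z$ is then at least the corresponding summand for $Z'$. The summand indexed by $(a,0,\dots,0)$ is strictly larger. This contradicts $Z\cong Z'$.

So $c_X=c_Y$. Taking $F=X$ shows that $X$ embeds isometrically in $Y$ and that $|X|=|Y|$. Hence $X\cong Y$.

*Compact spaces.* The atoms of $X,Y,W_1,\dots,W_m$ fall into countably many isometry classes. Choose models $K_1,K_2,\dots$ for these classes, and identify each atom with its model. Choose nonempty finite sets
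$$K_s^{(1)}\subset K_s^{(2)}\subset\dots\subset K_s$$
with dense union, such that $K_s^{(k)}$ is a single point when $k<s$.

Let $X^{(k)}\subset X$ be the product, over the atoms of $X$, of the corresponding sets $K_s^{(k)}$. Define $Y^{(k)}$ and $W_l^{(k)}$ in the same way. By Proposition 5.1(1) and (2), these sets are finite, increase with $k$, and have dense unions.

Let $f:Z'\to Z$ be a surjective isometry. By Proposition 5.1(4), the two subsets
$$N\big(X^{(k)},\dots,X^{(k)},W_1^{(k)},\dots,W_m^{(k)}\big),\qquad f\Big(N\big(Y^{(k)},\dots,Y^{(k)},W_1^{(k)},\dots,W_m^{(k)}\big)\Big)$$
of $Z$ have the forms $\prod_\omega F_\omega$ and $\prod_\omega F'_\omega$, with $F_\omega,F'_\omega\subset Z_\omega$. If $Z_\omega\cong K_s$, then both $F_\omega$ and $F'_\omega$ are isometric to $K_s^{(k)}$. By Proposition 5.1(3), a product of isometries $F_\omega\to F'_\omega$ is an isometry between the two subsets.

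The finite case now gives $X^{(k)}\cong Y^{(k)}$ for every $k$. Hence the compact spaces $X$ and $Y$ are at Gromov–Hausdorff distance zero, so they are isometric. ∎

## References

[Be] E. Behrends, *$L^p$-Struktur in Banachräumen*, Studia Math. 55 (1976), 71–85.

[Bo] F. Bohnenblust, *An axiomatic characterization of $L_p$-spaces*, Duke Math. J. 6 (1940), 627–640.

[CR] *Cancellation and uniqueness of finite roots for products of compact metric spaces*, arXiv:2612.05613.

[Do] Y. Dong, *$L^p$-projections and the Ulam–Kaplansky problem for Banach spaces*, arXiv preprint, November 2026.

[Ev] R. Evans, *Projektionen mit Normbedingungen in reellen Banachräumen*, dissertation, Freie Universität Berlin, 1974.

[FJ] R. J. Fleming and J. E. Jamison, *Hermitian operators and isometries on sums of Banach spaces*, Proc. Edinburgh Math. Soc. 32 (1989), 169–191.

[Fo] G. Fournier, *On a problem of S. Ulam*, Proc. Amer. Math. Soc. 29 (1971), 622.

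[Ka] S. Kakutani, *Some characterizations of Euclidean space*, Japan. J. Math. 16 (1939), 93–97.

[Ke] J. Ketonen, *The structure of countable Boolean algebras*, Ann. of Math. 108 (1978), 41–89.

[Lo] L. Lovász, *Operations with structures*, Acta Math. Acad. Sci. Hungar. 18 (1967), 321–328.

[LR] C.-K. Li and B. Randrianantoanina, *Isometries of cross products of sequence spaces*, arXiv:math/9604216.

[Ly] A. Lytchak, *A question of Ulam and a theorem of de Rham*, arXiv:2610.00200.

[Ro] H. Rosenthal, *Functional Hilbertian sums*, Pacific J. Math. 124 (1986), 417–467.

[SB] R. D. Mauldin (ed.), *The Scottish Book*, Birkhäuser, 1981.

[Ta] A. Tarski, *Cardinal Algebras*, Oxford University Press, 1949.

[Ul] S. M. Ulam, *A Collection of Mathematical Problems*, Interscience, 1960.
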